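\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ker}{\mathop{\rm Ker}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\e}{\varepsilon}
\def\proof{\noindent\textbf{Proof. }}
\def\rmk{\noindent\textbf{Remark. }}
\def\ep{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\noindent{\Large\textbf{Opposite point vortices on the sphere: stability for any number of vortices}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract.}
Two rings of $N$ vortices of strengths $+1$ and $-1$ on opposite latitudes, with polar vortices of strengths $\pm\lambda$, form a relative equilibrium on the sphere when the rings are aligned or staggered.
We give necessary and sufficient conditions for spectral and for formal stability, in closed form, for all $N\ge3$, all latitudes and all $\lambda$, and we find the critical polar strengths.
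We then consider arbitrary configurations of $N$ vortices of strength $+1$ and $N$ of strength $-1$.
For every $N\ge2$ and every angular velocity above an explicit value $2N+O(N^{1/3})$ we construct a compact Lyapunov stable set of spectrally stable relative equilibria.
Below $(2-o(1))N$, no relative equilibrium has a semidefinite reduced Hessian.

\medskip
\noindent AMS classification scheme numbers: 70H14, 70H33, 76B47

\section{Introduction}

Point vortices on a sphere form a Hamiltonian system \cite{B77} which models concentrated vorticity in an atmosphere.
Its simplest motions are the rigid rotations, or \emph{relative equilibria}.
The stability of one ring, with or without a polar vortex, is known analytically \cite{PD93,LMR11}.
For several rings one has mainly numerical results \cite{LMR11}, and computer-assisted proofs for at most twelve identical vortices \cite{CGGL}.

Laurent-Polz \cite{LP02} studied two rings of $N$ vortices with opposite vorticities and opposite latitudes, either aligned ($D_{Nh}$) or staggered ($D_{Nd}$).
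His stability theorems (Theorems 4.6--4.9 there) concern the polar strengths $\lambda=0,\pm1$ and rest in part on numerical evaluation.
He found Lyapunov stability only for $N\le8$, and raised the question of whether other stable relative equilibria exist when the vortices are numerous.
The staggered rings are the spherical von K\'arm\'an streets of \cite{CKN09}; the lack of a rigorous stability analysis for them is noted in \cite{VL14}.

In Section 4.1 we decide the spectral and formal stability of both families for all $N\ge3$, all latitudes and all real $\lambda$ (Theorem \ref{crit}).
Two sharp thresholds follow.
For $N\ge7$, aligned rings are Lyapunov stable at some latitude if $\lambda>\frac14(\lfloor N^2/4\rfloor-2N+2)$, and linearly unstable at every latitude otherwise (Theorem \ref{aligned}).
For staggered rings with $N\ge4$, the supremum of the polar strengths allowing spectral stability is an explicit negative number, asymptotic to $-0.0699\ldots N$ (Theorem \ref{stag}).
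In particular, with unit polar vortices and $N\ge4$, stable latitudes exist exactly when $N\le15$ or $N=17$.
This corrects \cite[Theorem 4.7]{LP02}, where they are asserted to exist for all $N\geq 4$.

Thus neither family gives any stable motion for a large number of unit vortices.
In Section 3.2 we construct other relative equilibria for every $N$, and in Section 4.2 we show that they are spectrally stable and form a Lyapunov stable compact set.
We also show that, asymptotically, they reach the least angular velocity $2N$ and the least momentum $4N/3$ at which any configuration can have a semidefinite reduced Hessian.
Lyapunov stability of the \emph{individual} orbits is proved for almost all opposite strengths near $\pm1$.
For strengths exactly $\pm1$ we do not prove it.

Several ingredients have earlier models.
The quantities $P_q^\pm$ below are combinations of the classical coefficients of the planar street \cite[Art.~156]{La32}, and the limit of rings near the poles is the centred polygon of Cabral and Schmidt \cite{CS99}.
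Energy minimization is used for planar vortices of one sign in \cite{Ro13}.
Proposition \ref{refl} is an instance of reflection positivity \cite{FILS}, and the proof of Theorem \ref{exist} is modelled on the localization of weighted Fekete points \cite{ST97}.
We also use the symmetrized weak form of the vortex equations \cite{Sc96} and a residue argument of Xue \cite{Xu26}.

\section{The point vortex system on the sphere}

\subsection{Equations of motion and conserved quantities}

Vortices at distinct points $x_j\in S^2\subset\R^3$, with strengths $\lambda_j$, move according to
$$
\dot x_j=\sum_{k\ne j}\lambda_k\frac{x_k\times x_j}{1-x_j\cdot x_k}.
$$
Write $l_{jk}=\|x_j-x_k\|$, and let $\theta$, $\phi$ and $h=\cos\theta$ be the co-latitude, longitude and height.
The Hamiltonian $H=\sum_{j<k}\lambda_j\lambda_k\ln l_{jk}^2$ and the momentum $\Phi=\sum\lambda_jx_j$ are conserved.
Hence so is
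$$
E=-H_\xi=-H-\xi\sum_j\lambda_jh_j\qquad(\xi\in\R).
$$
The critical points of $E$ are the relative equilibria with angular velocity $\xi e_z$.

\subsection{The exchange symmetry}

From now on the vortices come in pairs $x_j,x_j'$ of strengths $\lambda_j,-\lambda_j$.
We use the coordinates $z_j=\tan(\theta_j/2)e^{i\phi_j}$ and $w_j=\cot(\theta_j'/2)e^{i\phi_j'}$, so that $w_j=z_j$ when $x_j'$ is the mirror image of $x_j$ in the equator.
Put $h(z)=(1-|z|^2)/(1+|z|^2)$. We have
$$
\|x_j-x_k\|^2=\frac{4|z_j-z_k|^2}{(1+|z_j|^2)(1+|z_k|^2)},\qquad
\|x_j-x_k'\|^2=\frac{4|1-z_j\bar w_k|^2}{(1+|z_j|^2)(1+|w_k|^2)}.
$$
Since the total vorticity is zero, up to a constant which we drop,
\begin{equation}\label{E}
\begin{aligned}
E(z,w)&=E_0(z)+E_0(w)+\sum_{j,k}\lambda_j\lambda_k\ln|1-z_j\bar w_k|^2,\\
E_0(z)&=-\sum_{j<k}\lambda_j\lambda_k\ln|z_j-z_k|^2-\sum_j\left[\lambda_j^2\ln(1+|z_j|^2)+\xi\lambda_jh(z_j)\right].
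\end{aligned}
\end{equation}
The exchange $z\leftrightarrow w$ preserves $E$ and the symplectic form.

\begin{prop}\label{refl}
Let all $|z_j|,|w_j|<1$ and put $\rho_{jk}=|z_j-z_k|^2/|1-z_j\bar z_k|^2$. Then
\begin{align}
E(z,w)&=\tfrac12E(z,z)+\tfrac12E(w,w)+\sum_{n\ge1}\frac1n\Big|\sum_j\lambda_j(z_j^n-w_j^n)\Big|^2,\label{RP}\\
\tfrac12E(z,z)&=\sum_j\left[\lambda_j^2\ln h(z_j)-\xi\lambda_jh(z_j)\right]-\sum_{j<k}\lambda_j\lambda_k\ln\rho_{jk}.\label{diag}
\end{align}
\end{prop}
\proof
For (\ref{RP}), insert $\ln|1-z\bar w|^2=-2\re\sum_{n\ge1}z^n\bar w^n/n$ in (\ref{E}). For (\ref{diag}), set $w=z$ in (\ref{E}).
\ep

\section{Equilibria}

\subsection{Large symmetry relative equilibria}

Let $N\ge3$ and $0<\theta_0\le\pi/2$.
Place $N$ vortices of strength $+1$ at co-latitude $\theta_0$ and longitudes $\phi_j=2\pi j/N$.
Place $N$ vortices of strength $-1$ at co-latitude $\pi-\theta_0$, with longitudes $\phi_j'=\phi_j$ (type $D_{Nh}$, $\theta_0\neq\pi/2$) or $\phi_j'=\phi_j+\pi/N$ (type $D_{Nd}$).
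Add a vortex of strength $\lambda$ at the North pole and one of strength $-\lambda$ at the South pole.
The value $\lambda=0$ means that there are no polar vortices.
These are the configurations $D_{Nh}(2R,k_pp)$ and $D_{Nd}(R,R',k_pp)$ of \cite{LP02}.
The case $\theta_0>\pi/2$, $\lambda=1$ of that paper is our case $\lambda=-1$.

\medskip
\noindent\textbf{Notation.}
Define $t\ge0$ by $u=\cos\theta_0=\tanh t$, and put $s=e^{-2t}=\frac{1-u}{1+u}$, $\kappa=1-u^2$ and
$$
(\sigma,m,r)=\begin{cases}(+1,\ N\coth Nt,\ N/\sinh Nt)&\text{for }D_{Nh},\\
(-1,\ N\tanh Nt,\ N/\cosh Nt)&\text{for }D_{Nd}.\end{cases}
$$
In both cases
\begin{equation}\label{mr}
re^{Nt}=m+N,\qquad \sigma re^{-Nt}=m-N,\qquad \sigma r^2=m^2-N^2.
\end{equation}
The next statement is the existence result of \cite{LP02}, with the angular velocity in closed form.

\begin{prop}\label{vel}
These configurations are relative equilibria, and $\kappa\xi=2\lambda+m-u$.
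\end{prop}
\proof
By symmetry, only the derivative of $E$ with respect to $\rho=\ln|z_j|$, for one ring vortex, has to be examined.
The polar and one-body terms of (\ref{E}) give the potential
\begin{equation}\label{pot}
v(\rho)=-2\lambda\rho-\ln(1+e^{2\rho})+\xi\tanh\rho,
\end{equation}
and $v'(-t)=-2\lambda-1+u+\kappa\xi$.
The ring of $z_j$ contributes $1-N$ to the derivative.
The other ring contributes $-2N\sigma s^N/(1-\sigma s^N)=N-m$.
\ep

\subsection{Relative equilibria with less symmetry}

Take now $N\ge2$ vortices of strength $+1$, $N$ of strength $-1$, and no others. Put
$$
g(h)=\frac1h+\frac{2(N-1)}{1-h^2},\qquad \xi_N=\min_{0<h<1}g(h).
$$
Then $2N-1<\xi_N\le g(N^{-1/3})=2N+O(N^{1/3})$.
For $\xi>\xi_N$, the convex function $g$ takes the value $\xi$ at two points $h_-<h_+$.
Let $\D$ be the set of configurations with $h(z_j)\ge h_-$ and $h(w_j)\ge h_-$ for all $j$.

\begin{theo}\label{exist}
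Let $N\ge2$ and $\xi>\xi_N$.
The set $\M_\xi$ of minimizers of $E$ on $\D$ is compact and non-empty, and consists of relative equilibria with angular velocity $\xi e_z$.
In each of them the positive vortices lie in the cap $h\ge h_+$ and the negative vortices are their mirror images in the equator.
\end{theo}
\proof
Opposite vortices cannot collide in $\D$, and $E\to+\infty$ at the other collisions.
So $\M_\xi$ is compact and non-empty.
Let $(z,w)\in\M_\xi$.
Since $(z,z)$ and $(w,w)$ lie in $\D$, (\ref{RP}) shows that they are minimizers too and that $z$ and $w$ have the same power sums.
Hence $w$ is a permutation of $z$.

By (\ref{diag}), $z_1$ maximizes
$$
\ln|B(\zeta)|^2-\ln h(\zeta)+\xi h(\zeta),\qquad B(\zeta)=\prod_{k=2}^N\frac{\zeta-z_k}{1-\bar z_k\zeta},
$$
on the disc $h(\zeta)\ge h_-$.
For $0<\varrho\le1$ let $\beta(\varrho)=\max_{|\zeta|=\varrho}\ln|B|-(N-1)\ln\varrho$.
This is a convex function of $\ln\varrho$ by the three circles theorem.
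It is non-negative, because the mean of $\ln|B|$ on the circle is $\sum_k\ln\max(\varrho,|z_k|)$.
As $\beta(1)=0$, it is non-increasing.
On the circle of height $h$ and radius $\varrho$, the maximum of our function is
$$
2\beta(\varrho)+\Big[(N-1)\ln\frac{1-h}{1+h}-\ln h+\xi h\Big].
$$
The first term is non-decreasing in $h$.
The bracket has derivative $\xi-g(h)$, which is positive on $]h_-,h_+[$.
Therefore $h(z_1)\ge h_+$, and likewise for every $z_j$.
So $\M_\xi$ lies in the interior of $\D$ and consists of critical points.
\ep

\section{Stability of equilibria}

Let $x$ be a relative equilibrium and $\mu=\Phi(x)$.
It is \emph{spectrally stable} if the linearized system in the rotating frame has only imaginary eigenvalues, and \emph{linearly unstable} otherwise.
The restriction of $d^2E(x)$ to $\Ker D\Phi(x)$ descends to the symplectic slice
$$\G=\Ker D\Phi(x)/T_x(SO(3)_\mu\cdot x).$$
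We call $x$ \emph{formally stable} if this reduced Hessian is definite, and \emph{semidefinite} if it is semidefinite, of either sign.
By Patrick's theorem \cite{Pa92}, formal stability implies Lyapunov stability modulo $SO(3)_\mu$, that is, modulo $SO(2)$ when $\mu\ne0$.

\subsection{Stability of $D_{Nh}$ and $D_{Nd}$ for any polar strength}

\textbf{Notation.}
Let $l=\lfloor N/2\rfloor$ and $\nu_0=N-2l\in\{0,1\}$.
For $1\le q\le l$ and $\e=\pm1$, put $\nu=N-2q$ and
\begin{align*}
K&=2u(2\lambda+m)-1-u^2,\\
P_q^\e&=\tfrac14\,(m-\nu+\e\sigma re^{-\nu t})(m+\nu+\e re^{\nu t}),\\
Q_q&=\tfrac r4\left[(m-\nu)e^{\nu t}-\sigma(m+\nu)e^{-\nu t}\right].
\end{align*}
Expanding with (\ref{mr}) gives
\begin{equation}\label{det}
(K-P_q^\e)P_q^{-\e}-Q_q^2=KP_q^{-\e}-q^2(N-q)^2 .
\end{equation}
For $q=1$ it gives, with $R=(\sigma r^2+2N-2um)/\kappa$,
\begin{equation}\label{one}
P_1^+=R-1,\qquad P_1^-=2um-1-u^2R,\qquad Q_1=m-uR.
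\end{equation}
Finally, put $a=K-P_1^+$, $b=P_1^-$, $X_0=\kappa(\xi-\lambda)+Q_1$, and define the cubic
$$
F(X)=(X-X_0)(X^2-ab)-2N\lambda\,(u^2a-2uX+b).
$$
By (\ref{det}), (\ref{one}) and Proposition \ref{vel},
\begin{align}
F(Q_1)&=\kappa(\xi-\lambda)\big(Kb-(N-1)^2\big)-2N\lambda(u^2K-\kappa),\label{FQ}\\
2uX_0-u^2a-b&=\kappa\big(2u(\lambda+m)+\kappa\big),\label{FX}\\
\kappa(b+1)&=2u(m-Nu)-\sigma u^2r^2.\label{b}
\end{align}

\subsubsection{Expression of the Hessian}

The splitting into Fourier modes is that of \cite{LP02}. What we add is the closed form of the blocks.
For $2\le q\le l$, and for $q=1$ if $\lambda=0$, set
$$
M_q^\e(\eta)=\begin{pmatrix}K-P_q^\e&\eta+\e Q_q\\ \eta+\e Q_q&P_q^{-\e}\end{pmatrix}.
$$
If $\lambda\ne0$, let $M_1^\e(\eta)$ be this matrix for $q=1$, bordered by a third row and column equal to
$$
\Big(1,\ u,\ \frac{\kappa(\xi-\lambda)-\eta}{2N\lambda}\Big)\ \text{ if }\e=+,\qquad
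\Big(u,\ 1,\ \frac{\kappa\xi-\eta}{2N\lambda}\Big)\ \text{ if }\e=-.
$$

\begin{prop}\label{blocks}
The quadratic part $E_2$ of $E$ and the linearized system split into blocks $(q,\e)$, $0\le q\le l$, with the following properties.

\noindent$\bullet$ The block $(0,+)$ has zero eigenvalues and does not contribute to $\G$.
All the other blocks, except $(1,-)$, are contained in $\G$.

\noindent$\bullet$ On the block $(0,-)$, $E_2=\frac12(Kp^2+\sigma r^2y^2)$ in real coordinates $p,y$.

\noindent$\bullet$ For $q\ge1$, $E_2$ is positive (negative) definite on the block $(q,\e)$ if and only if $M_q^\e(0)$ is.
The eigenvalues on this block are $\pm i\eta/\kappa$, where $\det M_q^\e(\eta)=0$.
\end{prop}
\proof
We compute for $t>0$; the case $t=0$ follows by continuity.
Write $z_j=\sqrt s\,e^{i\phi_j+\zeta_j}$, $w_j=\sqrt s\,e^{i\phi_j'+\zeta_j'}$ for the rings, and $z_0=\sqrt s\,\zeta_0$, $w_0=\sqrt s\,\zeta_0'$ for the poles.
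The linearized equations are
\begin{equation}\label{lin}
\kappa\dot\zeta_j=-2i\,\partial E_2/\partial\bar\zeta_j,\qquad
\kappa\lambda(1+s)^2\dot\zeta_0=-2i\,\partial E_2/\partial\bar\zeta_0,
\end{equation}
and the same with primes.

By (\ref{E}), the ring variables contribute three kinds of terms to $E_2$.
The potential (\ref{pot}) gives $\frac K2(\re\zeta_j)^2$, since $v''(-t)=2u\kappa\xi-\kappa=K$.
A pair in one ring and a pair in different rings give, respectively,
$$
-\re\frac{(\zeta_j-\zeta_k)^2}{4\sin^2\frac12(\phi_j-\phi_k)},\qquad
-\re\sum_{n\ge1}ns^ne^{in(\phi_j-\phi_k')}(\zeta_j+\bar\zeta_k')^2 .
$$
Let $A_q=N^{-1/2}\sum_{j=1}^N\zeta_je^{iq\phi_j}$ and $A_q'=N^{-1/2}\sum_{j=1}^N\zeta_j'e^{iq\phi_j'}$.
Then $A_{q+N}=A_q$ and $A'_{q+N}=\sigma A'_q$.
Using $\sum_{j=1}^{N-1}\sin^2\frac{\pi qj}N/\sin^2\frac{\pi j}N=|q|(N-|q|)$ and adding the polar terms, we obtain
\begin{align*}
E_2={}&\sum_{-N/2<q\le N/2}\Big[\tfrac K4(|A_q|^2+|A_q'|^2)+k_q\re(A_qA_{-q}+A_q'A_{-q}')-2g_q\re(A_q\bar A_q')\Big]\\
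&+\lambda s(2\xi-\lambda)(|\zeta_0|^2+|\zeta_0'|^2)-2\lambda^2s\re(\zeta_0\bar\zeta_0')\\
&-2\lambda\sqrt N\re\big(\zeta_0A_{-1}+\zeta_0'A_{-1}'+s\zeta_0\bar A_1'+s\zeta_0'\bar A_1\big).
\end{align*}
The terms in $\zeta_0^2$ and $\zeta_0'^2$ cancel because $N\ge3$. Here
$$
k_q=\tfrac K4-g_0-\tfrac12|q|(N-|q|),\qquad g_q=N\sum_{k:\,q+kN\ge1}\sigma^k(q+kN)s^{q+kN}.
$$
For $0\le q<N$ we have $g_q=Ns\,\partial_s\big[s^q/(1-\sigma s^N)\big]=\frac r4(m-\nu)e^{\nu t}$, and $g_{-q}=\sigma g_{N-q}$.
Hence
$$
g_0=\tfrac14\sigma r^2,\qquad P_q^\e=q(N-q)+2g_0+\e(g_q+g_{-q}),\qquad Q_q=g_q-g_{-q}.
$$

For each $\e$ put $C_q=(A_q+\e A_q')/\sqrt2$ and $C_*=(\zeta_0+\e\zeta_0')/\sqrt2$.
For $0<q<N/2$ the block $(q,\e)$ is
\begin{equation}\label{blk}
(\tfrac K4-\e g_q)|C_q|^2+(\tfrac K4-\e g_{-q})|C_{-q}|^2+2k_q\re(C_qC_{-q}),
\end{equation}
to which one adds, if $q=1$,
\begin{equation}\label{blkp}
\lambda s\big(2\xi-(1+\e)\lambda\big)|C_*|^2-2\lambda\sqrt N\re\big(C_*(C_{-1}+\e s\bar C_1)\big).
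\end{equation}
This is a Hermitian form $M$ in $Y=(C_q,\bar C_{-q},C_*)$, the last entry being present only for $q=1$, $\lambda\ne0$.
Equation (\ref{lin}) reads $\kappa J\dot Y=-2iMY$ with $J={\rm diag}(1,-1,\lambda(1+s)^2)$.
In the variables $(p,y,\chi)$ given by
$$C_q=p-y,\qquad \bar C_{-q}=p+y,\qquad \chi=-\lambda\sqrt N(1+s)C_*,$$
the form $M-\frac\eta2J$ has matrix $M_q^\e(\eta)$.

Let $q=N/2$. If $\sigma=1$, then $C_{-q}=C_q$ and $Q_q=0$, and the block is half of (\ref{blk}) with $p$ real and $y$ imaginary.
If $\sigma=-1$, both values of $\e$ give the same block (\ref{blk}), which is counted once.
The third claim holds in either case.
For $q=0$ and $C_0=p+iy$ we get $\frac12(K-\sigma r^2)p^2$ if $\e=+$, and the stated form if $\e=-$.

Finally, $\Phi_z$ is invariant under the exchange and under rotations about $e_z$, while $\Phi_x+i\Phi_y$ is odd under the exchange and has rotational weight one.
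So $D\Phi$ and the tangent space to the group orbit involve only the blocks $(0,+)$ and $(1,-)$.
On $(0,+)$, the constraint is $p=0$ and $y$ is the direction of the rotation.
\ep

\subsubsection{Stability results}

\begin{theo}\label{crit}
Let $N\ge3$, and let $\lambda$ and $\theta_0$ be arbitrary.

\noindent$\bullet$ A relative equilibrium $D_{Nh}$ or $D_{Nd}$ is spectrally stable if and only if
\begin{enumerate}
\item[(i)] $\sigma K\ge0$;
\item[(ii)] $P_q^{-\e}(K-P_q^\e)\ge0$ for $2\le q\le l$ and $\e=\pm1$;
\item[(iii)] $(uP_1^+)^2\ge4u\lambda(N-P_1^+)$, and the discriminant of $F$ is non-negative.
\end{enumerate}
$\bullet$ $D_{Nh}$ is formally stable if and only if $KP_l^->l^2(N-l)^2$ and, when $\lambda\ne0$, $\lambda F(Q_1)>0$.

\noindent$\bullet$ $D_{Nd}$ is never formally stable.
\end{theo}
\proof
Conditions (i) and (ii) come from the blocks $q=0$ and $q\ge2$.
Let $\lambda\ne0$. Then $2N\lambda\det M_1^+(\eta)=F(\eta+Q_1)$.
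By (\ref{one}), $K-P_1^-=4u\lambda+u^2P_1^+$ and $\kappa\xi-Q_1=2\lambda+uP_1^+$.
With $X=\eta-\kappa\xi+2\lambda$, this gives
$$
2N\lambda\det M_1^-(\eta)=(\eta-\kappa\xi)\left[X^2+2uP_1^+X+4u\lambda(N-P_1^+)\right].
$$
All the roots of the two determinants are real exactly when (iii) holds.
If $\lambda=0$, the two blocks require $ab\ge0$ and $(uP_1^+)^2\ge0$, which is again (iii).

Let $\sigma=1$. By the block $(0,-)$, a definite reduced Hessian must be positive.
The stated conditions then say that two principal minors are positive, by (\ref{det}), so they are necessary.

For the converse, put
\begin{equation}\label{V}
V(\nu)=m+\nu-re^{\nu t}.
\end{equation}
Then $4P_q^-=V(\nu)V(-\nu)$, and $V(\pm N)=0$ by (\ref{mr}).
The integral formula for a second divided difference gives
$$
\frac{V(\nu)}{N^2-\nu^2}=rt^2\iint_{\alpha,\beta\ge0,\ \alpha+\beta\le1}e^{t[(1-\alpha-\beta)\nu+(\alpha-\beta)N]}\,d\alpha\,d\beta ,
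$$
which is positive and log-convex in $\nu$.
So $P_q^-/(q(N-q))^2$ is a positive, even, log-convex function of $\nu$, and among our modes it is smallest at $q=l$.
The first condition therefore gives $K>0$ and $KP_q^->q^2(N-q)^2$ for all $q$.
With the second condition, Sylvester's criterion shows that $(0,-)$ and all $(q,+)$, $q\ge1$, are positive definite.
Since $g_{\pm q}\ge0$ and $g_1\ge Ns$, the form (\ref{blk})--(\ref{blkp}) for $\e=-$ is at least as large as that for $\e=+$.
This proves the second claim.

Let $\sigma=-1$. Now a definite reduced Hessian must be negative.
This requires $K<0$, $b<0$ and $Kb>(N-1)^2\ge4$.
If $\lambda<0$, the last diagonal entry of $M_1^+(0)$ also requires $(1+u^2)\lambda+m-u>0$.
Thus $\lambda\ge-m$ in all cases.
Since $m\ge N\tanh2t$, we have $m-Nu\ge\kappa m/2$, and (\ref{b}) gives $b\ge um-1$.
Hence $b\ge-1$, $um<1$ and $K\ge-2um-2>-4$.
So $Kb<4$, a contradiction.
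\ep

\rmk
The criteria reproduce, for example, the endpoints $1.302$ and $1.315$ for $D_{3d}$ with $\lambda=0$, and $0.83$ and $0.87$ for $D_{3h}$ with $\lambda=1$, reported in \cite{LP02}.
For $D_{3d}$ with $\lambda=-1$ they give somewhat different endpoints.
That family offers an exact check, since $u=1/3$ is a pair of dual tetrahedra.
Tetrahedral symmetry forces the frequencies $\eta=\pm16/9$ of the block $(0,-)$ to recur in mode $1$, and indeed $F(Q_1\pm16/9)=0$.

\begin{theo}\label{aligned}
Let $\lambda_N^h=\frac14(\lfloor N^2/4\rfloor-2N+2)$.

\noindent$\bullet$ If $N\ge4$ and $\lambda\le\lambda_N^h$, then $D_{Nh}$ is linearly unstable at every latitude.

\noindent$\bullet$ If $N\ge7$ and $\lambda>\lambda_N^h$, then $D_{Nh}$ is Lyapunov stable modulo $SO(2)$ on an open interval of latitudes.
One may take $\theta_0$ near $0$ if $\lambda<(N-1)^2/4$, and near $\pi/3$ otherwise.
\end{theo}
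\proof
Put $L=l(N-l)=\lfloor N^2/4\rfloor$. If $\lambda\le\lambda_N^h$, then
$$
K\le2u(2\lambda+m-1)\le u\big(L+2(m-N)\big)<L+\tfrac12r^2\le P_l^+ .
$$
As $P_l^->0$, condition (ii) fails.

Let $N\ge7$ and $\lambda>\lambda_N^h$, so that $\lambda>0$.
As $t\to\infty$ we have $P_l^-\to L$, $K\to4\lambda+2N-2>L$, and by (\ref{FQ})
$$F(Q_1)\to(2\lambda+N-1)\big((N-1)^2-4\lambda\big).$$
This settles the case $\lambda<(N-1)^2/4$.

Otherwise take $u=1/2$. Then $e^t=\sqrt3$, $r<0.3$ and $K>2\lambda\ge(N-1)^2/2$.
We get $V(\pm\nu_0)\ge0.9(N\pm\nu_0)$, so $P_l^-\ge0.81L$ and $KP_l^->L^2$.
By (\ref{b}), $b\ge\frac23N-1.03$.
Also $\kappa(\xi-\lambda)\ge\frac54\lambda+N-1$ and $Kb-(N-1)^2\ge2\lambda(b-2)>0$.
Since $\frac54b-\frac N2\ge1.04$, (\ref{FQ}) yields
\begin{align*}
F(Q_1)/\lambda&\ge\big(\tfrac54b-\tfrac N2\big)K-\tfrac54(N-1)^2+2(N-1)(b-2)+\tfrac32N\\
&\ge(N-1)(0.6N-3.83)>0 .
\end{align*}
So $D_{Nh}$ is formally stable at $\theta_0=\pi/3$, and hence nearby.
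\ep

\rmk
The equalities $\lambda_7^h=0$ and $\lambda_9^h=1$ account for the cutoffs $N=7$ and $N=9$ of \cite{LP02}.
The range $\lambda_N^h<\lambda<(N-1)^2/4$ is the planar one of \cite{CS99}.
On the sphere its upper bound can be passed by moving the rings away from the poles.

\medskip
For staggered rings, consider
$$
W(\tau)=N\sinh\tau+\nu_0\cosh\tau-Ne^{\nu_0\tau/N},\qquad\tau\ge0 .
$$
We have $W(0)<0$ and $W'(\tau)\ge(N-\nu_0)\cosh\tau$, so $W$ has a unique root $\tau_N$.
For even $N$ it is von K\'arm\'an's value $\tau_*=\ln(1+\sqrt2)$. Put
$$
\lambda_N^d=\frac12\Big(\coth\frac{2\tau_N}N-N\tanh\tau_N\Big).
$$

\begin{theo}\label{stag}
Let $N\ge4$. Then $\lambda_N^d<0$, and $\lambda_N^d/N\to\frac1{4\tau_*}-\frac{\sqrt2}4=-0.0699\ldots$ as $N\to\infty$.

\noindent$\bullet$ If $\lambda>\lambda_N^d$, then $D_{Nd}$ is linearly unstable at every latitude.

\noindent$\bullet$ If $\lambda_N^d-1\le\lambda<\lambda_N^d$, then $D_{Nd}$ is spectrally stable on an open interval of latitudes.

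\noindent$\bullet$ For $|\lambda|=1$, a spectrally stable latitude exists if and only if $\lambda=-1$ and $N\in\{4,5,\dots,15,17\}$.
\end{theo}
\proof
\emph{Estimates.}
For odd $N$ we have $W(\tau)<N(\sinh\tau-1)+\cosh\tau-\tau$ when $\tau>0$, and $W(\tau_*)=\sqrt2-N(e^{\tau_*/N}-1)\ge0$.
It follows that $0.8<\tau_N\le\tau_*$ for $N\ge4$, that $\tau_N>0.86$ for $N\ge18$, and that $\tau_N\to\tau_*$.
Let $f(\tau)=\frac12\tanh\tau-\frac1{4\tau}$, an increasing function.
From $0<\coth x-1/x<x/3$ we get
\begin{equation}\label{est}
-Nf(\tau_N)<\lambda_N^d<-Nf(\tau_N)+0.3/N .
\end{equation}
This gives the limit, and also $\lambda_N^d<0$ because $f(0.8)>0.019$.

Take $V$ as in (\ref{V}), and put $U(\nu)=m-\nu+re^{-\nu t}$ and $P=UV/4$.
Then $P_q^-=P(\nu)$ and $P_q^+=P(-\nu)$, so (ii) reads
\begin{equation}\label{ii}
P(\nu)\big(K-P(-\nu)\big)\ge0\qquad\text{for }|\nu|\le N-4,\ \nu\equiv N\pmod 2 .
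\end{equation}
By (\ref{mr}), $U(N)=V(N)=0$.
The function $V$ is concave, and $U'\le-1$ gives $U(\nu)\ge N-\nu$.
With $\tau=Nt$ we have $V(\nu_0)=W(\tau)/\cosh\tau$.
For $t>0$,
$$
K=4u(\lambda-\Lambda(t)),\qquad\Lambda(t)=\tfrac12(\coth2t-N\tanh Nt),
$$
where $\Lambda$ decreases and $\Lambda(\tau_N/N)=\lambda_N^d$.

\emph{Instability.}
Let $\lambda>\lambda_N^d$. If $\tau\ge\tau_N$, then $K>0$ and (i) fails.
If $\tau<\tau_N$, the bound on $W'$ gives $V(\nu_0)\le-(N-\nu_0)(\tau_N-\tau)$, and concavity gives $V(-\nu_0)\le V(\nu_0)$.
Since $N-\nu_0\ge4$,
$$
P(-\nu_0)\le P(\nu_0)\le-4(\tau_N-\tau).
$$
On the other hand $u\le t$, the function $\coth x-1/x$ increases, and $2\tau\le\cosh^2\tau$. Hence
$$
-K\le1-\frac\tau{\tau_N}+2\tau(\tanh\tau_N-\tanh\tau)\le\Big(\frac1{\tau_N}+1\Big)(\tau_N-\tau)<4(\tau_N-\tau).
$$
This holds also at $t=0$, where $K=-1$. So (\ref{ii}) fails at $\nu=\nu_0$.

\emph{Stability.}
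Let $\lambda_N^d-1\le\lambda<\lambda_N^d$, and first take $\tau=\tau_N$.
Then $0>K\ge-4\tanh(\tau_*/4)>-0.87$.
Also $P(\nu_0)=0$ and $P>0$ on $]\nu_0,N[$.
For $\nu\le\nu_0-2$ we have $U(\nu)\ge6$ and
$$
-V(\nu)\ge V(\nu_0)-V(\nu_0-2)\ge2-2r\sinh t\ge2-2\tanh\tau_N\ge2-\sqrt2 ,
$$
so $P(\nu)<-0.87<K$.
Thus (i) holds strictly, and so does (\ref{ii}) for every $\nu\ne\nu_0$.

Taking $\nu=\pm(N-2)$ shows that $a>0$, $b>0$ and $P_1^+<0$.
As $\lambda<0$, the first inequality of (iii) is strict.
Moreover $\lambda+m>(m-1)/2>0$, so (\ref{FX}) gives $X_0>0$ and $F(X_0)<0<F(0)$.
The monic cubic $F$ therefore has three distinct real roots.

These strict conditions persist for $\tau$ near $\tau_N$.
It remains to satisfy (\ref{ii}) at $\nu_0$, where $P(\nu_0)$ has the sign of $\tau-\tau_N$.
The other factor, $K-P(-\nu_0)$, is negative for even $N$ and positive for odd $N$.
It suffices to take $\tau$ slightly below $\tau_N$ in the first case and slightly above in the second.

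\emph{Unit strength.}
The case $\lambda=1$ is unstable since $\lambda_N^d<0$.
For $\lambda=-1$ we use (\ref{est}).
From $0.0699<f(\tau_*)<0.07$ we get $\lambda_N^d>-1$ for $N\le14$, and $\lambda_N^d<-1$ for even $N\ge16$.
From $f(0.86)>0.0574$ we get $\lambda_N^d<-1$ for $N\ge19$.
For $N=15,17$,
$$W(0.861)>-17\times0.0287+1.394-0.887>0 .$$
So $f(\tau_N)<f(0.861)<0.0581<1/17$ and $\lambda_N^d>-1$.
\ep

\rmk
The mode $q=l$ does have a stable window near von K\'arm\'an's spacing, as observed in \cite{LP02}.
For fixed $\lambda$ and large $N$, however, $K$ is close to $\sqrt2\,\tau_*-1>0$ there.
The instability lies in the block $(0,-)$, in which the street leaves the equator while its rows slide past each other.

\subsection{Stability of other relative equilibria}

A compact invariant set is \emph{Lyapunov stable} if each of its neighbourhoods contains an invariant neighbourhood.

\begin{theo}\label{stable}
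Let $N\ge2$ and $\xi>\xi_N$.

\noindent$\bullet$ The set $\M_\xi$ is Lyapunov stable, and each of its points is semidefinite and spectrally stable.
Every $SO(2)$-orbit which is isolated in $\M_\xi$ is Lyapunov stable.

\noindent$\bullet$ Let $(\lambda_1,\dots,\lambda_N)$ be close enough to $(1,\dots,1)$, with the products $\lambda_j\lambda_k$, $j\le k$, linearly independent over $\mathbb Q$.
Then the system with strengths $\pm\lambda_1,\dots,\pm\lambda_N$ has a relative equilibrium with angular velocity $\xi e_z$ which is Lyapunov stable modulo $SO(2)$.
\end{theo}
\proof
Let $\mathcal V\subset\D$ be a small compact neighbourhood of $\M_\xi$, or of an isolated orbit in it.
Then $\{x\in\mathcal V:E(x)<\min_{\partial\mathcal V}E\}$ is an invariant neighbourhood, since $E$ is conserved.

At a point of $\M_\xi$ we have $d^2E\ge0$.
If $v$ is an eigenvector of the linearized system whose eigenvalue is not imaginary, conservation of $d^2E$ gives $d^2E(v,\bar v)=0$.
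Then $v\in\Ker d^2E$ and the eigenvalue is $0$, a contradiction.

For strengths near $1$, $E$ tends to $+\infty$ at the collisions in $\D$ uniformly in the strengths.
So its minimizers on $\D$ exist, are close to $\M_\xi$, and are interior.
By (\ref{RP}) they satisfy $\sum\lambda_j\delta_{z_j}=\sum\lambda_j\delta_{w_j}$.
The $\lambda_j$ are distinct, so $w=z$.
It remains to show that (\ref{diag}) has finitely many critical orbits, for which we follow \cite{Xu26}.

Treat $z_j$ and $\bar z_j$ as independent complex variables.
The critical points then form an algebraic variety inside the open set where the rational functions $h_j=h(z_j)$ and $\rho_{jk}$ are regular and non-zero.
The differential of (\ref{diag}) vanishes on the smooth projective model of any irreducible curve in this variety.
Its residue at any point is
$$
\sum_j\lambda_j^2\,{\rm ord}\,h_j-\sum_{j<k}\lambda_j\lambda_k\,{\rm ord}\,\rho_{jk}=0 .
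$$
So all these orders vanish, and the $h_j$ and $\rho_{jk}$ are constant on the curve.
They are therefore constant on each of the finitely many irreducible components.
At real points they determine $|z_j|$ and $\re z_j\bar z_k$, hence $z$ up to $O(2)$.
\ep

The last theorem shows that the bound $\xi_N\sim2N$ cannot be lowered asymptotically.
No symmetry is assumed.

\begin{theo}\label{sharp}
Consider a sequence of semidefinite relative equilibria of $N$ vortices of strength $+1$ and $N$ of strength $-1$, with $N\to\infty$.
Suppose that their angular velocities $\xi e_z$, $\xi\ge0$, satisfy $\xi/N\to\omega\in[0,\infty]$.
Then $\omega\ge2$ and, with $h_0=\sqrt{1-2/\omega}$,
$$
\frac{\|\Phi\|}N\longrightarrow\frac43\Big(1+\frac{h_0^2}{1+h_0}\Big).
$$
If $\omega<\infty$, then $\frac1N\sum_{j=1}^{2N}\lambda_j\delta_{x_j}$ converges weakly to the measure with density $\frac{\omega}{2\pi}\,h\,\mathbf 1_{|h|\ge h_0}$.
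\end{theo}
\proof
\emph{Step 1: the Hessian.}
In a stereographic chart containing all the vortices, $E$ is the sum of $-2\re\sum_{j<k}\lambda_j\lambda_k\ln(z_j-z_k)$ and one-body terms.
On the sphere, $\Delta h=-2h$ and $\Delta_x\ln\|x-y\|^2=4\pi\delta_y-1$.
So, in unitary coordinates $v_j$ on the tangent planes,
$$
d^2E(v,v)=\sum_j\alpha_j|v_j|^2+\re\sum_{j,k}\beta_{jk}v_jv_k,
$$
where $\alpha_j=\xi\lambda_jh_j-\frac12$, the matrix $\beta$ is symmetric, and $|\beta_{jk}|=2/l_{jk}^2$ for $j\ne k$.

Choose $\e=\pm1$ with $\e\,d^2E\ge0$ on $\Ker D\Phi$.
It suffices to argue along subsequences, so we take $\e$ constant.
The complex subspace $\Ker D\Phi\cap i\Ker D\Phi$ has codimension at most $3$.
Multiplying $v$ by unit complex numbers, we find that on this subspace
$$
|\beta(v,v)|\le\e\sum_j\alpha_j|v_j|^2\le(1+\xi)\|v\|^2 .
$$
Hence $\e\alpha_j\ge0$ for all but at most three indices.
By polarization, $\beta$ is the sum of a matrix of norm at most $1+\xi$ and a matrix of rank at most $6$.
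So every $7\times7$ submatrix of $\beta$ has least singular value at most $1+\xi$.

\emph{Step 2: separation.}
Let $x_{n(j)}$ be a nearest neighbour of $x_j$, at distance $d_j$.
Put $\delta=7^{-3}(1+\xi)^{-1/2}$, and call $j$ \emph{bad} if $d_j<\delta$.
We claim that the number of bad indices is at most an absolute constant.

Let $C=\sqrt{2\cdot7!}$.
For any point $y$ and any $d>0$, the number of $j$ with $d_j\ge d$ and $\|x_{n(j)}-y\|\le Cd$ is at most an absolute constant $k_0$.
Indeed, those $x_j$ within $2Cd$ of $y$ are $d$-separated.
If two others are at distances $\rho\ge\rho'>2Cd$ from $y$, their mutual distance is at least $\rho-Cd\ge\rho-\rho'/2$.
The unit vectors pointing to them from $y$ are then at least $1/2$ apart.

Suppose that there are more than $6k_0$ bad indices.
Choose a bad $j_1$ with $d_{j_1}$ minimal, discard every bad $j$ with $\|x_{n(j)}-x_{j_1}\|\le Cd_{j_1}$, and repeat with those that remain.
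This produces $j_1,\dots,j_7$, and the $n(j_p)$ are distinct.
No $j_p$ equals an $n(j_{p'})$: this is clear for $p\le p'$, and $n(j_{p'})$ cannot survive stage $p'$ since $C\ge2$.

Take the submatrix of $\beta$ with rows $j_p$ and columns $n(j_{p'})$, and multiply row $p$ by $d_{j_p}^2/2$.
The entries now have modulus at most $1$, equal to $1$ on the diagonal and at most $C^{-2}$ above it.
So the determinant has modulus at least $1/2$, and the least singular value is at least $7^{-6}/2$.
Before scaling it was therefore greater than $7^{-6}\delta^{-2}=1+\xi$.
This contradicts Step 1 and proves the claim.

Consequently a ball of radius $\rho\ge\delta$ contains $O(\rho^2(1+\xi))$ vortices.
In particular $N=O(1+\xi)$, so $\omega>0$ and $\xi\to\infty$.
If $j$ is not bad, the same count and the equations of motion give
$$
\xi\sin\theta_j\le\sum_{k\ne j}\frac2{l_{jk}}=O\big(\sqrt{N\xi}\big).
$$
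If $\omega=\infty$, this and $\e\alpha_j\ge0$ show that $\lambda_jx_j\to\e e_z$ uniformly, apart from boundedly many indices.
Then $\|\Phi\|/N\to2$, as required.

\emph{Step 3: the limit for $\omega<\infty$.}
Along a subsequence, the empirical measures of the positive and of the negative vortices converge to probability measures $\varpi_\pm$.
They have bounded densities by Step 2, and are carried by the hemispheres $\pm\e h\ge0$ by Step 1.
Let $\varpi=\varpi_+-\varpi_-\neq0$ and
$$
\psi(x)=\int\ln\|x-y\|^2\,d\varpi(y)+\omega h(x).
$$
Then $\psi$ is $C^1$ and $\Delta\psi=4\pi\varpi-2\omega h$.
For a smooth vector field $Z$ on the sphere, $dE=0$ gives
$$
\sum_{j\ne k}\lambda_j\lambda_k\frac{(x_j-x_k)\cdot(Z(x_j)-Z(x_k))}{l_{jk}^2}+\xi\sum_j\lambda_jZ(x_j)\cdot e_z=0 .
$$
The kernel is bounded, and continuous off the diagonal, which is a null set for the limit measures.
Dividing by $N^2$ and passing to the limit, we get $\int Z\cdot\nabla\psi\,d\varpi=0$.
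Thus $\nabla\psi=0$ on the support $\Sigma$ of $\varpi$.

The continuous function $\partial_\phi\psi$ vanishes on $\Sigma$ and is harmonic off $\Sigma$.
By the maximum principle it is zero, so $\psi$ depends only on $h$.
Let $G(h)$ be the $\varpi$-measure of the cap above height $h$.
It is continuous, with $G(\pm1)=0$ and $G(0)=\e$.
Integrating $\Delta\psi$ over the cap gives
$$
(1-h^2)\psi'(h)=\omega(1-h^2)-2G(h).
$$
Let $]h_1,h_2[$ be a component of the open set where the right side is non-zero.
The corresponding zone does not meet $\Sigma$, so $G$ is constant on it, and therefore $h_1^2=h_2^2$.
The open set is thus a single interval $]-h_0,h_0[$, where we put $h_0=0$ if it is empty.
It follows that $\e=G(0)=\omega(1-h_0^2)/2$.
So $\e=1$, $\omega\ge2$, and $h_0$ has the stated value.
Differentiating $G$ gives the density, and $\Phi/N\to\frac23\omega(1-h_0^3)e_z$ gives the momentum.
\ep

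\subsection{Conclusion}

Stabilizing two opposite rings of $N$ vortices requires polar vortices of strength about $N^2/16$ if the rings are aligned.
If they are staggered, it requires strength about $0.07N$ with the opposite sign, and formal stability never holds.

For unit strengths, stable motions nevertheless exist for every $N$, with the vortices in two polar caps.
By Theorem \ref{sharp}, for each $c>0$ and all large $N$, no relative equilibrium with $|\xi|\le(2-c)N$ or $\|\Phi\|\le(\frac43-c)N$ is semidefinite.
By Theorems \ref{exist} and \ref{stable} every $\omega\in[2,\infty]$ occurs, so both constants are best possible.
We have not shown that $\M_\xi$ contains an isolated orbit when the strengths are exactly $\pm1$.
That would give a single Lyapunov stable orbit for every $N$ in this case too.

\begin{thebibliography}{CKN09}
\bibitem[B77]{B77} V. Bogomolov, Dynamics of vorticity at a sphere. \emph{Fluid Dyn.} {\bf 12} (1977), 863--870.
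\bibitem[CS99]{CS99} H. Cabral and D. Schmidt, Stability of relative equilibria in the problem of $N+1$ vortices. \emph{SIAM J. Math. Anal.} {\bf 31} (1999), 231--250.
\bibitem[CKN09]{CKN09} G. Chamoun, E. Kanso and P. Newton, Von K\'arm\'an vortex streets on the sphere. \emph{Phys. Fluids} {\bf 21} (2009), 116603.
\bibitem[CGGL]{CGGL} K. Constantineau, C. Garc\'ia-Azpeitia, L. Garc\'ia-Naranjo and J.-P. Lessard, Determination of stable branches of relative equilibria of the $N$-vortex problem on the sphere. arXiv:2309.04320.
\bibitem[FILS]{FILS} J. Fr\"ohlich, R. Israel, E. Lieb and B. Simon, Phase transitions and reflection positivity I. \emph{Comm. Math. Phys.} {\bf 62} (1978), 1--34.
\bibitem[La32]{La32} H. Lamb, Hydrodynamics, 6th edition. Cambridge University Press (1932).
\bibitem[LP02]{LP02} F. Laurent-Polz, Point vortices on the sphere: a case with opposite vorticities. \emph{Nonlinearity} {\bf 15} (2002), 143--171. We refer to the version arXiv:math/0109202.
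\bibitem[LMR11]{LMR11} F. Laurent-Polz, J. Montaldi and M. Roberts, Point vortices on the sphere: stability of symmetric relative equilibria. \emph{J. Geom. Mech.} {\bf 3} (2011), 439--486.
\bibitem[Pa92]{Pa92} G. Patrick, Relative equilibria in Hamiltonian systems: the dynamic interpretation of nonlinear stability on a reduced phase space. \emph{J. Geom. Phys.} {\bf 9} (1992), 111--119.
\bibitem[PD93]{PD93} L. Polvani and D. Dritschel, Wave and vortex dynamics on the surface of a sphere. \emph{J. Fluid Mech.} {\bf 255} (1993), 35--64.
\bibitem[Ro13]{Ro13} G. Roberts, Stability of relative equilibria in the planar $N$-vortex problem. arXiv:1301.6194.
\bibitem[ST97]{ST97} E. Saff and V. Totik, Logarithmic Potentials with External Fields. Springer (1997).
\bibitem[Sc96]{Sc96} S. Schochet, The point-vortex method for periodic weak solutions of the 2-D Euler equations. \emph{Comm. Pure Appl. Math.} {\bf 49} (1996), 911--965.
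\bibitem[VL14]{VL14} J. Vankerschaver and M. Leok, A novel formulation of point vortex dynamics on the sphere: geometrical and numerical aspects. \emph{J. Nonlinear Sci.} {\bf 24} (2014), 1--37.
\bibitem[Xu26]{Xu26} J. Xue, Generic finiteness of rotating relative equilibria in the planar $N$-vortex problem. arXiv:2611.19478.
\end{thebibliography}
\end{document}
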